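\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\sat}{\mathbf{n}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Exact Threshold for Detecting Population Structure\\ from Recombining Genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $N$ genomes without population labels, can one tell whether they come from one population or from two? For unlinked markers, a rule of Patterson, Price and Reich predicts when principal component analysis succeeds. We find the threshold for sequence data, and for all procedures, under the coalescent with recombination. The alternative is a recent split into two equal populations, with migration and changing size allowed, and the numbers of genomes and chromosomes both tend to infinity. Below the threshold, no test is consistent and no method assigns genomes to populations better than chance. Above it, both are possible, and a finite-sample valid permutation test of exchangeability is consistent. Below the threshold we also identify the likelihood ratio of the sequences, and obtain a permutation test that is asymptotically most powerful. For a clean split at constant size and long chromosomes, the threshold is
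\[
F_{ST}\approx\Big(1+\sqrt{\tfrac{r}{r+u}}\,\Big)\sqrt{\frac{8}{N\rho}},
\]
where $r$ and $u$ are the recombination and mutation rates and $\rho$ is the population-scaled map length of the genome.
\end{abstract}

\noindent\textbf{Keywords:} exchangeability, permutation test, population stratification, coalescent with recombination, identity by descent, phase transition.

\section{Introduction}

Most analyses of a genetic sample begin by deciding whether it can be treated as coming from a single population. Aw, Spence and Song \cite{ASS} pose this as a test of exchangeability. Their V test permutes individuals independently within each chromosome, so its validity does not depend on the pattern of linkage disequilibrium. They study its power by simulation. They leave for future work the limits of detection under demographic models, as the split time, the recombination rate and the rare variants change.

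For a concrete case, suppose that a large population divided in half twenty generations ago. We sequence $N$ haploid genomes and lose the record of where each was collected. If the data were $m$ unlinked markers, the calculation of Patterson, Price and Reich \cite{PPR} would predict that the split becomes visible when
\begin{equation}\label{eq:ppr}
F_{ST}>2/\sqrt{Nm}.
\end{equation}
(For diploid individuals the $2$ becomes $1$.) For sequences it is not clear what $m$ should be. Linkage makes neighbouring variants redundant. It also produces long shared haplotypes, which unlinked markers cannot show. We therefore ask two questions.
\begin{itemize}
\item[(Q1)] How many genomes are necessary and sufficient, if any use of the sequences is allowed?
\item[(Q2)] Which test of exchangeability has the most power?
\end{itemize}
We answer both under the standard neutral model, in the limit of many chromosomes.

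\subsection{Related Work}

Rule \eqref{eq:ppr} comes from the eigenvalue transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. Bryc, Bryc and Silverstein \cite{BBS} study the separation of eigenvalues for genotype data. Feldman and Rosset \cite{FR} recently proved such a transition for independent loci in a spatial Wright--Fisher model. These results concern principal components. Lower bounds for all tests are known in Gaussian analogues \cite{OMH,Banks}.

Haplotype sharing is known empirically to reveal finer structure than single markers do \cite{Lawson,Han}. The law of shared segments that we use is standard in the theory of identity by descent \cite{Palamara}, and dating a segment from its length and its mutations goes back at least to \cite{MM}. Information bounds under the coalescent have been proved for size histories \cite{KMRR,JP}, for mixtures of histories \cite{KKMMR} and for species trees \cite{MR}. They take independent coalescence times, or non-recombining loci with known labels, as the data. We know of no earlier sharp threshold for unlabelled recombining sequences.

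Our threshold has the form of the one for the labelled stochastic block model, which was conjectured in \cite{HLM} and established in \cite{LMX,SM}. We borrow cycle counts and the matching second moment calculation from Mossel, Neeman and Sly \cite{MNS} and Janson \cite{Janson}. We also use the even-subgraph expansion of the Ising model, and the Neyman--Pearson argument for permutation tests of Lehmann and Stein \cite{LS}. Block model theorems do not apply directly to genomes. All pairs share one genealogy, and a test may use the whole sample to date a segment. Our main task is to prove that such information does not help.

\subsection{Our Contributions}

We define an explicit constant $J$, which measures what one chromosome says about whether two genomes come from the same population. With $B$ chromosomes and pairwise coalescence rate $\eps$, the parameter
\[
\lambda=NB\eps J
\]
governs the problem. Consistent testing is impossible for $\lambda<1$ and possible for $\lambda>1$ (Theorem~\ref{thm:main}). The same holds for assigning genomes to populations better than chance (Theorem~\ref{thm:assign}). The likelihood ratio of the full data is an average over ancestral recombination graphs, but for $\lambda<1$ it is asymptotically a polynomial in pairwise comparisons. This gives an asymptotically most powerful test of exchangeability (Theorem~\ref{thm:opt}). We use the full coalescent with recombination, without a Markov approximation along the chromosome.

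Section~\ref{sec:test} describes the models and the test. Section~\ref{sec:power} states the main results. Section~\ref{sec:design} evaluates $J$ and finds the number that replaces $m$ in \eqref{eq:ppr}. Section~\ref{sec:disc} discusses limitations. All proofs are in the appendices.

\section{Permutation Test of Exchangeability from Shared Segments}\label{sec:test}

\subsection{Null and Alternative Models}

Each of $N$ haploid genomes has $B$ chromosomes, and each chromosome is a copy of $[0,1)$. Time $s$ runs backwards, and the age of the split is the unit of time. Fix a recombination rate $r\ge0$, a mutation rate $u>0$, a migration rate $\nu\ge0$ and a measurable function $c:[0,\infty)\to[\underline c,\bar c]\subset(0,\infty)$.

The ancestry of one chromosome is the coalescent with recombination \cite{Hudson}. We view it as an evolving partition of $[N]\times[0,1)$ into \emph{lineages}, starting from the sets $\{i\}\times[0,1)$. A lineage splits into its parts to the left and right of $x$ at rate $r\,dx$, for $x$ between its extreme sites. Two genomes have \emph{coalesced at $x$} when their copies of $x$ lie in the same lineage. A lineage mutates at rate $u\,dx$ at the sites that it carries. The mutation is inherited by the genomes whose copies of that site it contains. The data $\X$ are the positions and carriers of all segregating mutations.

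Lineages merge according to one of two rules.
\begin{itemize}
\item \textbf{One population ($\Qq$).} Every pair merges at rate $\eps c(s)$. Chromosomes are independent.
\item \textbf{Two populations ($\Pp$).} The genomes have unobserved independent uniform labels $\sigma_i\in\{\pm1\}$, and the lineage of $i$ starts in population $\sigma_i$. For $s\le1$, each lineage changes population at rate $\nu$. Pairs in the same population merge at rate $2\eps c(s)$, and other pairs do not merge. For $s>1$, every pair merges at rate $\eps c(s)$. Chromosomes are independent given $\sigma$.
\end{itemize}
If the split is $g$ generations old, then $r$ is $g$ times the map length of a chromosome. Also $\eps c(s)=g/(2N_e(s))$, where $N_e$ is the total effective size.

Our tests are valid under a much larger null than $\Qq$, which we take from \cite{ASS}.

\begin{definition}[ES\&IGF Null Hypothesis]
The $B$ chromosomes are independent, and the law of each is invariant under permutations of the $N$ genomes.
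\end{definition}

\subsection{Information in a Pair of Genomes}

For an interval $I\subset[0,1)$, let $e(I)\in\{0,1,2\}$ be the number of its endpoints that lie in $(0,1)$. Let $dI$ be Lebesgue measure on those endpoints, with unit mass on $I=[0,1)$. By time $s$, the recombinations of two genomes have cut the chromosome at the points of a Poisson process of rate $2rs$. The density of pieces $I$ on which the two have accumulated $m$ mutations is
\[
\kappa_s(I,m)=(2rs)^{e(I)}\,\frac{(2us|I|)^m}{m!}\,e^{-2(r+u)s|I|}.
\]
Put $\psi(s)=e^{-4\nu s}\mathbf 1\{s\le1\}$, and define
\begin{equation}\label{eq:J}
a=\int_0^\infty c(s)\kappa_s\,ds,\qquad d=\int_0^1c(s)\psi(s)\kappa_s\,ds,\qquad
J=\sum_{m\ge0}\int\frac{d(I,m)^2}{a(I,m)}\,dI,
\end{equation}
with $0/0=0$. To first order in $\eps$, genomes $i$ and $j$ share a segment $I$ with $m$ mismatches at intensity $\eps(a+\sigma_i\sigma_jd)$. Since $0\le d\le a$, we have $0<J\le\bar c(1+r)$.

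All limits are taken with $r,u,\nu,c$ fixed and
\begin{equation}\label{eq:regime}
N\to\infty,\qquad B\to\infty,\qquad NB\eps J\to\lambda\in(0,\infty).
\end{equation}
There is no condition on the relative growth of $N$ and $B$.

\subsection{Test Statistics}

Let $n$ be a power of two, and divide each chromosome into $n$ equal windows. For genomes $i,j$ and chromosome $b$, let $Y_b(i,j)\in\{0,\dots,n\}^n$ list the numbers of mismatches in the windows, each capped at $n$. A window with value $n$ is \emph{saturated}. Most pairs give the fully saturated vector $\sat=(n,\dots,n)$.

An ideal segment $(I,m)$ also gives such a vector. Place $m$ independent uniform points in $I$, record the capped count in each window contained in $I$, and record $n$ in the other windows. For $y\ne\sat$, let $a_y$ and $d_y$ be the masses of the outcome $y$ under the densities $a$ and $d$. Then $0\le d_y<a_y<\infty$. Set
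\[
f(y)=d_y/a_y,\qquad f(\sat)=0,\qquad J_n=\sum_{y\ne\sat}d_y^2/a_y,\qquad \lambda_n=\lambda J_n/J .
\]
Lemma~\ref{lem:Jn} shows that $\lambda_n\uparrow\lambda$.

An \emph{edge} $e=(\{i,j\},b)$ is a pair of genomes together with a chromosome. Its score is
\[
h_e=f\big(Y_b(i,j)\big)-\eps\sum_{y\ne\sat}d_y .
\]
For $k\ge2$, a \emph{$k$-cycle} is a set of $k$ edges, on $k$ different chromosomes, that joins $k$ different genomes in a ring. Write $h_H=\prod_{e\in H}h_e$ and define
\[
V_k=\sum_{k\text{-cycles }H}h_H,\qquad W_K=\sum_{H\in\mathcal H_K}h_H .
\]
Here $\mathcal H_K$ consists of the sets of at most $K$ edges, on different chromosomes, that are unions of cycles with no genome in common. The empty set contributes $1$.

The permutation test based on $V_2$ is the V test of \cite{ASS}, with the scores $-h_e$ in place of per-chromosome distances. Longer cycles also use chains of related genomes. For fixed $n,k,K$, both statistics can be computed in polynomial time.

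\begin{algorithm}[t]
\caption{Cycle Test at Level $\alpha$}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} sequences $\X$ and a statistic $S$, either $V_k$ or $W_K$
\STATE Let $\X^*$ be $\X$ with the genomes permuted uniformly and independently on each chromosome
\STATE Compute $p=\Pr\{S(\X^*)\ge S(\X)\mid\X\}$ and $p'=\Pr\{S(\X^*)>S(\X)\mid\X\}$
\STATE \textbf{Output:} reject if $p\le\alpha$; if $p'<\alpha<p$, reject with probability $(\alpha-p')/(p-p')$
\end{algorithmic}
\end{algorithm}

\section{Statistical Calibration, Power and Optimality}\label{sec:power}

By permutation invariance, Algorithm~\ref{alg} has level exactly $\alpha$ under ES\&IGF, for all $N$ and $B$. This holds even if the parameters used to compute the scores are wrong. To describe power, define
\[
Z(x)=\exp\Big(\sum_{k\ge2}\frac{x^k}{2k}\Big)=\frac{e^{-x/2}}{\sqrt{1-x}},\qquad 0\le x<1,
\]
and let $Z_K$ be its Taylor polynomial of degree $K$. The first theorem answers (Q1).

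\begin{theorem}[Detection Threshold]\label{thm:main}
Assume \eqref{eq:regime}.
\begin{itemize}
\item[(i)] If $\lambda<1$, then $\Pp$ is contiguous to $\Qq$: for events $A$ determined by $\X$, $\Qq(A)\to0$ implies $\Pp(A)\to0$. Every test with level $\alpha$ under $\Qq$ has asymptotic power at most $\alpha+\sqrt{\alpha(Z(\lambda)-1)}$.
\item[(ii)] If $\lambda>1$, choose $n$ with $\lambda_n>1$. For every $k\ge2$, Algorithm~\ref{alg} with $S=V_k$ has asymptotic power at least $1-(16+8/\alpha)\,k\lambda_n^{-k}$.
\end{itemize}
\end{theorem}

Thus for $\lambda<1$ the two error probabilities cannot both tend to zero, even if all parameters are known. For $\lambda>1$ they do, if $k\to\infty$ and $\alpha\to0$ slowly enough. The next theorem answers (Q2) below the threshold, where the power is nontrivial.

\begin{theorem}[Asymptotically Most Powerful Test]\label{thm:opt}
Assume \eqref{eq:regime} with $\lambda<1$, and let $\Delta_{K,n}=(Z(\lambda)-Z_K(\lambda_n))^{1/2}$. Then
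\[
\limsup\ \E_\Qq\Big|\frac{d\Pp}{d\Qq}(\X)-W_K\Big|\le\Delta_{K,n}.
\]
No test with level $\alpha$ under ES\&IGF has power exceeding that of Algorithm~\ref{alg} with $S=W_K$ by more than $\Delta_{K,n}+o(1)$. The bound $\Delta_{K,n}$ tends to $0$ as $K,n\to\infty$.
\end{theorem}

The scores use only mismatches within pairs. Allele frequencies, ancestral states and inferred genealogies therefore add nothing in the limit. The same threshold governs the recovery of the labels.

\begin{theorem}[Assignment Threshold]\label{thm:assign}
Assume \eqref{eq:regime}. If $\lambda<1$, every estimator $\hat\sigma(\X)\in\{\pm1\}^N$ satisfies $\E_\Pp|\hat\sigma\cdot\sigma|/N\to0$. If $\lambda>1$, some estimator satisfies $\liminf\E_\Pp|\hat\sigma\cdot\sigma|/N>0$.
\end{theorem}

\section{Application to Study Design}\label{sec:design}

For a clean split at constant size, the leading term of $J$ has a closed form.

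\begin{theorem}[Information per Chromosome]\label{thm:const}
If $c\equiv1$, $\nu=0$ and $r>0$, then
\[
-1\ \le\ J-\frac{r}{\big(1+\sqrt{r/(r+u)}\big)^2}\ \le\ 2 .
\]
\end{theorem}

In this model the mean coalescence times between and within populations are $1/\eps+1$ and $1/\eps-1+O(\eps)$. One minus the ratio of the second to the first is $F_{ST}=2\eps+O(\eps^2)$. The population-scaled map length of the genome is $\rho=2Br/\eps$. Hence $\lambda=\lim N\rho F_{ST}^2J/(8r)$, and the condition $\lambda>1$ is exactly \eqref{eq:ppr} with $m$ replaced by
\begin{equation}\label{eq:meff}
m_{\mathrm{eff}}=\frac{\rho J}{2r}=\frac{\rho}{2\big(1+\sqrt{r/(r+u)}\big)^2}\,\big(1+O(1/r)\big).
\end{equation}
For long chromosomes, a genome is therefore worth between $\rho/8$ and $\rho/2$ unlinked markers. Recombination sets the order of magnitude. Mutations help to date the shared segments, which gains at most a factor of four.

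Return to the example of the Introduction, with $N_e=10^6$, a map of $35$ Morgans and $u=r$. Then $F_{ST}\approx2\times10^{-5}$, and \eqref{eq:meff} puts the threshold near $420$ genomes. With a million unlinked markers, \eqref{eq:ppr} asks for $10{,}000$. These numbers evaluate asymptotic formulas and are not finite-sample guarantees.

\section{Discussion}\label{sec:disc}

We have located the point at which a recent split becomes detectable from unlabelled sequences. A chromosome permutation test reaches that point while remaining valid under the nonparametric null.

The main limitation is that $B\to\infty$ with $r$ and $u$ fixed. We expect \eqref{eq:meff} to hold also for a fixed number of chromosomes whose lengths grow, but we have not proved this. The difficulty is that mergers between distant fragments then become numerous.

We also assume phased, error-free sequences and two symmetric populations. As is usual in coalescent theory, we ignore the dependence between chromosomes caused by a shared pedigree. Our power statements use the true parameters in the scores, and the estimator in Theorem~\ref{thm:assign} is not computationally efficient. The critical case $\lambda=1$ is not treated.

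\appendix

\section{Moments of the Cycle Statistics}

Throughout the appendices, implied constants may depend on the fixed parameters and on $n,k,K,T$. For an edge joining $i$ and $j$ we write $\sigma_e=\sigma_i\sigma_j$.

\begin{lemma}\label{lem:Jn}
$J_n\uparrow J$ along powers of two.
\end{lemma}

\begin{proof}
Consider the space of ideal segments with their mismatch positions, under the measure given by $a$. The function $d/a$ has squared $L^2$ norm $J$. The functions of the $n$-window vector that vanish at $\sat$ form a subspace. The projection of $d/a$ onto it is $f$, whose squared norm is $J_n$.

The vector for $2n$ determines the vector for $n$, and if the former is fully saturated then so is the latter. So the subspaces increase. The vectors together determine the segment and its points. The sets on which they are not fully saturated have finite measure and exhaust the space. The union of the subspaces is therefore dense.
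\end{proof}

\begin{lemma}\label{lem:pair}
Uniformly in $\sigma$, for $y\neq\sat$ and $\{i,j\}\ne\{i',j'\}$,
\[
\Pp\{Y_b(i,j)=y\mid\sigma\}=\eps(a_y+\sigma_i\sigma_jd_y)+o(\eps),\qquad
\Pp\{Y_b(i,j)\ne\sat,\ Y_b(i',j')\ne\sat\mid\sigma\}=O(\eps^2).
\]
The same holds under $\Qq$ with $d_y$ replaced by $0$.
\end{lemma}

\begin{proof}
The coalescent is consistent under subsampling, so we may discard all other genomes. For a pair and a window, let $\zeta$ be the first time at which the pair has coalesced on half of the window. Given the genealogy, the number of mismatches in the window is Poisson with mean at least $u\zeta/n$. So the window is unsaturated with conditional probability at most $Ce^{-\gamma\zeta}$, where $\gamma=u/(2n)$. Each site coalesces at rate at most $2\bar c\eps$, and Markov's inequality gives
\begin{equation}\label{eq:zeta}
\Pp(\zeta\le s\mid\sigma)\le4\bar c\eps s .
\end{equation}

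\emph{Two pairs.} Fix a site $x$ for the first pair and a site $x'$ for the second, and follow the four corresponding points. The pairs are distinct, so at least two mergers among the lineages of these points are needed for both pairs to coalesce. Such mergers occur at total rate at most $12\bar c\eps$. Averaging over $x,x'$ in two windows and applying Markov's inequality gives
\[
\Pp(\max(\zeta,\zeta')\le s\mid\sigma)\le2(12\bar c\eps s)^2 .
\]
Thus $\E e^{-\gamma\max(\zeta,\zeta')}=O(\eps^2)$. Summing over the windows proves the second estimate.

\emph{One pair.} Fix $T>1$. If no site has coalesced by time $T$, then $\zeta>T$ for every window. By \eqref{eq:zeta}, this case contributes at most $C'\eps(1+T)e^{-\gamma T}$, with $C'$ independent of $T$. The number of lineages is dominated by a Yule process of rate $r$, so two or more mergers by time $T$ have probability $O(\eps^2)$.

In the remaining case there is one merger, at a time $s\le T$. It joins two lineages that overlap in an interval $I$. Before the first merger the genomes are cut by independent Poisson processes. For $s\le1$, two of their lineages, one from each genome, are in the same population with probability $(1+\sigma_i\sigma_j\psi(s))/2$. Up to $o(\eps)$ in total variation, $(s,I)$ therefore has density
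\[
\eps c(s)\big(1+\sigma_i\sigma_j\psi(s)\big)(2rs)^{e(I)}e^{-2rs|I|}.
\]
The mismatches in $I$ form a Poisson process of rate $2us$. A window not contained in $I$ has a part of positive length that has not coalesced. With conditional probability tending to one, there is no further merger before any fixed time. Such a window is thus saturated with probability tending to one. Let $\eps\to0$ and then $T\to\infty$. The proof under $\Qq$ is the same with $\psi=0$.
\end{proof}

\begin{lemma}\label{lem:mom}
Fix $n,k,K$, and let $V_k^*=V_k(\X^*)$. Then
\begin{gather*}
\E_\Pp V_k\to\frac{\lambda_n^k}{2k},\qquad \limsup\Var_\Pp V_k\le\frac{\lambda_n^k}{k},\qquad \E_\Pp(V_k^*)^2\to\frac{\lambda_n^k}{2k},\\
\E_\Pp W_K\to Z_K(\lambda_n),\qquad \E_\Qq W_K^2\to Z_K(\lambda_n),\qquad \E_\Pp W_K^2=O(1).
\end{gather*}
\end{lemma}

\begin{proof}
Let $J_n'=\sum_yd_y^3/a_y^2\in[0,J_n]$. By Lemma~\ref{lem:pair}, for distinct edges $e,e'$ on the same chromosome,
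\begin{equation}\label{eq:hm}
\E[h_e\mid\sigma]=\eps\sigma_eJ_n+o(\eps),\quad
\E[h_e^2\mid\sigma]=\eps(J_n+\sigma_eJ_n')+o(\eps),\quad
\E[h_eh_{e'}\mid\sigma]=O(\eps^2).
\end{equation}
Under $\Qq$ these hold with $\sigma_e$ replaced by $0$. They also hold in that form for $\X^*$ under $\Pp$, given any $\sigma$ with $|\sum_i\sigma_i|\le N^{3/4}$. The other $\sigma$ have probability tending to zero, and for them the three moments are still $O(\eps)$, $O(\eps)$ and $O(\eps^2)$. In every case the chromosomes are conditionally independent.

There are $(1+o(1))(NB)^k/(2k)$ cycles of length $k$, and $\prod_e\sigma_e=1$ around each. This gives the two first moments.

For second moments, suppose that $H\cup H'$ has $t$ edges, $v$ genomes and $p$ chromosomes. Each chromosome carries at most one edge of $H$ and one of $H'$, so $\E h_Hh_{H'}=O(\eps^t)$. There are $O(N^vB^p)$ such pairs $(H,H')$, and together they contribute $O(N^{v-t}B^{p-t})$. We have $p\le t$. We also have $v\le t$, because every degree in $H\cup H'$ is at least two. So all second moments are bounded, and only the terms with $v=p=t$ survive. In these terms all edges are on different chromosomes, and each cycle of $H$ is either a cycle of $H'$ or disjoint from $H'$.

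Under $\Qq$, and for $\X^*$, an edge in only one of $H,H'$ contributes a factor $o(\eps)$. This leaves $H=H'$ and gives the stated limits. For $V_k$ under $\Pp$, disjoint cycles give the square of the mean. Equal cycles give $(\lambda/J)^k(J_n^k+J_n'^k)/(2k)\le\lambda_n^k/k$ after averaging over $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\mu=\lambda_n^k/(2k)$. By Chebyshev's inequality, $V_k<\mu/2$ has asymptotic probability at most $16k\lambda_n^{-k}$. By Markov's inequality, $\E[(V_k^*)^2\mid\X]>\alpha\mu^2/4$ has asymptotic probability at most $8k\lambda_n^{-k}/\alpha$. Outside these two events, $p\le\E[(V_k^*)^2\mid\X]/V_k^2\le\alpha$.
\end{proof}

\section{An Experiment That Dominates the Sequences}

We construct an oracle from which $\X$ can be simulated without knowing the hypothesis. Its likelihood ratio is that of an Ising model on a sparse graph. The oracle reveals almost everything except the times of isolated mergers.

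\subsection{Construction}

Fix $T\ge2$ and consider one chromosome. Give genome $i$ independent Poisson processes of \emph{breakpoints} and \emph{mutations} on $[0,1)\times[0,T]$, with rates $r$ and $u$. Let $\omega_i$ record their positions but not their times. Given $\omega_i$, the times are independent and uniform. The \emph{fragments} of $i$ at time $s$ are the intervals cut out by its breakpoints up to that time.

The \emph{particles} of $i$ are $(i,0)$ and the points $(i,x)$ with $x$ a breakpoint position of $i$. There are $M_i$ of them, and $M_i-1$ is Poisson with mean $rT$. Give each pair of particles an independent Poisson clock of rate $2\bar c\eps T^2$ on $[0,T]$. Each ring is a \emph{link} between the two genomes concerned, or a loop if they are the same. Given $\omega$, the number of links between $i$ and $j$ is Poisson with mean
\[
\mu_{ij}=2\bar c\eps T^3M_iM_j\quad(i\ne j),\qquad \mu_{ii}=\bar c\eps T^3M_i(M_i-1).
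\]
Each link $e$ has a sign $\varsigma_e$. Under $\Pp$, $\varsigma_e=\sigma_e$. Under $\Qq$, the signs are independent and uniform. The lineages evolve as follows.
\begin{enumerate}
\item At a site $x$ that it carries, a lineage uses the breakpoints and mutations of the smallest $i$ for which it contains $(i,x)$. Splits in the gaps between carried sites use fresh randomness.
\item Migrations use fresh randomness. Each point $(i,x)$ keeps a parity $\eta=(-1)^{\#\text{migrations}}$.
\item The \emph{leader} of a lineage is its particle at its leftmost site, with the smallest $i$ if that site is $0$.
\item Suppose the clock of two particles rings at time $s$, and they lead different lineages and have parities $\eta,\eta'$. The lineages then merge with probability
\[
\frac{c(s)\,(1+\varsigma_e\eta\eta'\mathbf 1\{s\le1\})}{2\bar cT^2}.
\]
\end{enumerate}

Leaders exist because every left endpoint of the set of sites carried by a lineage holds a particle of that lineage. This is true initially. It is preserved by mergers and by splits in gaps. A split at a carried site creates one new left endpoint, which holds the particle of the breakpoint used.

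Each pair of lineages thus has exactly one active clock, and different lineages use disjoint parts of the Poisson processes. Under $\Pp$, the point $(i,x)$ lies in population $\sigma_i\eta$, so rule 4 gives the required merger rates. Under $\Qq$, each sign is independent of the past, so every pair merges at rate $\eps c(s)$. We have therefore constructed both models up to time $T$. After $T$ they evolve identically, and $\X$ can be simulated from the lineages and mutations at time $T$.

The \emph{frame} $\Gamma$ consists of all the $\omega_i$ and the multigraph of links, on every chromosome. It does not include the times or particles of the links. Its law depends on neither $\sigma$ nor the hypothesis. A link is \emph{isolated} if no other link on its chromosome shares an endpoint with it. An isolated link has one of the following outcomes.
\begin{itemize}
\item[(O1)] It merges two fragments that overlap in an interval $I$. The outcome is $I$, together with the set $S$ of mutations of the two genomes in $I$ that preceded the merger.
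\item[(O2)] It merges a fragment ending at $x$ to a fragment beginning at $x'>x$, and the gap between them is not split by time $T$. The outcome is $(x,x')$.
\item[(O3)] It is a loop, and merges two fragments that meet at a breakpoint $x$. The outcome is $x$.
\item[(O0)] None of these occurs.
\end{itemize}
The outcome and $\omega$ determine the lineages and mutations of the genomes concerned at time $T$. In case (O0), these are the fragments of each genome with its own mutations. Cases (O2) and (O3) add one join. In case (O1), the two genomes are joined on $I$, where they use the breakpoints of the smaller index. They carry the mutations in $S$ separately, and they share the remaining mutations of the smaller index in $I$.

The \emph{oracle} reveals $\Gamma$, the outcome of each isolated link, and the sign of every other link. Given $\Gamma$ and the signs, different components of a chromosome's multigraph evolve independently. The components with several links can be run from the revealed signs. Hence $\X$ can be simulated from the oracle by a rule that depends on neither $\sigma$ nor the hypothesis.

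Given $\Gamma$ and the signs, the observations on the links are independent. The observation on $e$ has density $1+\varsigma_eg_e$ with respect to its law under $\Qq$, for some function $g_e$ with mean zero and $|g_e|\le1$. Define the \emph{weight} $\vartheta_e=\E_\Qq[g_e^2\mid\Gamma]$. It equals $1$ if $e$ is not isolated. For a set $H$ of links, write $g_H$ and $\vartheta_H$ for the products over $H$.

Pool the links of all chromosomes into one multigraph on $[N]$, and call $H$ \emph{even} if all its degrees are even. The likelihood ratio of the oracle satisfies
\begin{equation}\label{eq:LR}
L=\E_\sigma\prod_e(1+\sigma_eg_e)=\sum_{H\text{ even}}g_H,\qquad
\mathcal Z:=\E_\Qq[L^2\mid\Gamma]=\sum_{H\text{ even}}\vartheta_H\le\prod_{C}(1+\vartheta_C).
\end{equation}
The last product is over all cycles of links, including loops and pairs of parallel links. The inequality holds because every even set is a link-disjoint union of cycles.

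\subsection{The Weight of an Isolated Link}

Let $\vartheta_{ij}$ be the weight that a link between $i$ and $j$ has if it is isolated. It is a function of $\omega_i$ and $\omega_j$. Define $J_T$ and $J_T^\circ$, which do not depend on $\eps$, by
\[
\E[\mu_{ij}\vartheta_{ij}]=\eps J_T\quad(i\ne j),\qquad \E[\mu_{ii}\vartheta_{ii}]=\eps J_T^\circ .
\]

\begin{lemma}\label{lem:link}
As $T\to\infty$, $\limsup J_T\le J$ and $J^\circ_T\to0$.
\end{lemma}

\begin{proof}
Before an isolated link rings, the lineages of its genomes are their fragments. Given $\omega$ and the sign $\varsigma$, an outcome $o$ of type (O1)--(O3) has probability
\[
\frac{\eps}{\mu_{ij}}\int_0^Tc(s)\big(1+\varsigma\psi(s)\big)k_o(s)\,ds .
\]
Here $k_o(s)$ is the probability that the hidden times and the gap splits are compatible with $o$, for a merger at time $s$. For a loop, $\psi$ is replaced by a function that is bounded by $1$ in absolute value and vanishes for $s>1$. The contribution of $o$ to $\mu_{ij}\vartheta_{ij}/\eps$ is
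\begin{equation}\label{eq:contr}
\frac{\big(\int_0^1c\psi k_o\big)^2}{\int_0^Tck_o}\le\int_0^1ck_o .
\end{equation}

\emph{Type (O1).} Let $e=e(I)$ and $m=|S|$. Let $q$ be the number of breakpoints and mutations of the two genomes that lie in the interior of $I$ and are not in $S$. Then $k_o(s)=(s/T)^{e+m}(1-s/T)^q$. The multivariate Mecke formula for Poisson processes shows that the expected total contribution is
\[
\sum_m\int(2r)^e\frac{(2u|I|)^m}{m!}\;\E\left[\frac{\big(\int_0^1c\psi\,s^{e+m}(1-s/T)^q\,ds\big)^2}{\int_0^Tc\,s^{e+m}(1-s/T)^q\,ds}\right]dI,
\]
where $q$ is Poisson with mean $2(r+u)T|I|$. The bracket is at most $\bar c$, and the factor before it is integrable and summable. As $T\to\infty$, $q/T\to2(r+u)|I|$ in probability. Along subsequences where this holds almost surely, the numerator converges and Fatou's lemma applies to the denominator. By the reverse Fatou lemma, the limit superior of the display is at most $J$.

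\emph{Type (O2).} Here $k_o(s)=(s/T)^2e^{-r(x'-x)(T-s)}$. Sum \eqref{eq:contr} over pairs of breakpoints. The expected contribution is at most $2\bar cr/(T-1)$, for loops as well as other links.

\emph{Type (O3).} Here $k_o(s)=s/T$, so the left side of \eqref{eq:contr} is at most $\bar c^2/(2\underline cT^3)$. There are $rT$ breakpoints on average.

\emph{Type (O0).} Its probability is $p_0+\varsigma p_1$, with $p_0\ge1/2$ and $|p_1|\le1/(2T^3)$. Its contribution $\mu_{ij}p_1^2/(\eps p_0)$ is at most $\bar cM_iM_j/T^3$, which has mean $O(1/T)$.

Loops have no outcome of type (O1), so both claims follow.
\end{proof}

\subsection{The Second Moment}

\begin{lemma}\label{lem:frame}
Let $\lambda<1$ and $\xi>0$. There are $T$ and events $\mathcal G$ determined by $\Gamma$ such that
\[
\limsup\Pr(\mathcal G^c)\le\xi,\qquad \limsup\E[\mathcal Z\mathbf 1_{\mathcal G}]\le Z(\lambda)+\xi .
\]
Moreover, for this $T$, $\mathcal Z=O_P(1)$ and the total weight $\Pi$ of all paths of links is $O_P(N)$.
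\end{lemma}

\begin{proof}
Take $\delta>0$ small, with $\lambda'=\lambda+\delta<1$. By Lemma~\ref{lem:link}, choose $T$ with $\lambda J_T/J<\lambda'$ and $\lambda J^\circ_T/J\le\delta^2$. All moments of $M_i$ are finite, and $N\eps=O(1/B)$.

\emph{Step 1: Single chromosomes.} On one chromosome, the expected number of paths with $k$ links is at most $N(CN\eps)^k$. The expected number of cycles with $k\ge2$ links is at most $(CN\eps)^k$. So with probability $1-O(1/B)$, no chromosome contains such a cycle. The expected number of non-isolated loops in the genome is $O(BN^2\eps^2)=O(1/B)$. The isolated loops have expected total weight at most $\delta^2+o(1)$. Hence the loops have total weight at most $\delta$, with probability at least $1-\delta-o(1)$.

A \emph{run} is an oriented path with at least one link, all on one chromosome. Let
\[
\chi=\frac1N\sum_{\text{runs }R}\vartheta_R .
\]
The runs that are not single isolated links contribute $O(BN^2\eps^2)=O(1/B)$ in expectation. The others contribute at most $2/N$ times the sum of $\vartheta_{ij}$ over all links that are not loops. This bound has mean $(N-1)B\eps J_T$ and variance $O(B\eps+BN\eps^2)=o(1)$. So $\chi\le\lambda'$ with probability tending to one.

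\emph{Step 2: Joining runs.} The law of $\Gamma$ is unchanged if we permute the genomes uniformly and independently on each chromosome. Do so, and condition on the frames before permutation. They determine $\chi$, and we assume $\chi\le\lambda'$.

Every path, and every cycle that uses several chromosomes, splits into maximal runs. Consecutive runs are on different chromosomes, and runs on the same chromosome have no genome in common. Fix $m\le m_0=\lceil\log^2N\rceil$ such runs, and expose the images of their $2m$ endpoints one at a time. Each prescribed coincidence of two endpoints has conditional probability at most $1/(N-2m_0)$. Also $(1-2m_0/N)^{-m_0}\to1$. Uniformly in $m\le m_0$, we obtain the following bounds on conditional expectations.
\begin{itemize}
\item[(a)] Oriented paths with $m$ runs have total weight $\Pi_m$, with mean at most $(1+o(1))N\chi^m$.
\item[(b)] Cycles with $m\ge2$ runs have mean total weight at most $(1+o(1))\chi^m/(2m)$.
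\item[(c)] Families of vertex-disjoint cycles, each with at least two runs and with at most $m_0$ runs in all, have mean total weight at most $(1+o(1))Z(\chi)$. The empty family is included.
\end{itemize}
For (b) and (c), note that a family of $j$ cycles with $m_1,\dots,m_j$ runs has $j!\prod_l2m_l$ ordered descriptions.

\emph{Step 3: Long paths and cycles.} A path or cycle with more than $m_0$ runs can be cut into paths with $m_0$ runs and one shorter, possibly empty, remainder. The total weight of all such paths and cycles is therefore at most
\[
\Big(1+\sum_{m<m_0}\Pi_m\Big)\sum_{j\ge1}\Pi_{m_0}^j .
\]
By (a), the first factor is $O_P(N)$ and $\Pi_{m_0}=o_P(N^{-2})$. So this total is $o_P(1)$, and $\Pi=O_P(N)$.

Choose $K$ with $\sum_{m>K}\lambda'^m/(2m)\le\delta^2/2$. Consider a cycle with more than $K$ links but between $2$ and $K$ runs. It contains a run with several links. Such runs contribute $o_P(1)$ to $\chi$, so by the argument for (b) these cycles have total weight $o_P(1)$. Apply (b) and Markov's inequality to the rest. With probability at least $1-\delta-o(1)$, the cycles with more than $K$ links have total weight at most $\delta$.

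\emph{Step 4: Short cycles.} A fixed multigraph with $v$ vertices and $t$ links has $O(N^v(B\eps)^t)=O(N^{v-t})$ copies on average. The union of two distinct cycles that meet has $t>v$. So with probability tending to one, the cycles with $2$ to $K$ links are vertex-disjoint, and there are at most $m_0/K$ of them.

Let $\mathcal G$ be the intersection of the events in Steps 1, 3 and 4. Then $\limsup\Pr(\mathcal G^c)\le2\delta$. On $\mathcal G$, \eqref{eq:LR} bounds $\mathcal Z$ by $e^{2\delta}$ times the total weight in (c). Hence
\[
\limsup\E[\mathcal Z\mathbf 1_{\mathcal G}]\le e^{2\delta}Z(\lambda+\delta),
\]
and we take $\delta$ small. Finally, Steps 1--3 show that the total weight of all cycles is $O_P(1)$. By \eqref{eq:LR}, so is $\mathcal Z$.
\end{proof}

\section{Proofs Below the Threshold}

Fix $\xi>0$, take $\mathcal G$ from Lemma~\ref{lem:frame}, and put $\tilde L=\E_\Qq[L\mathbf 1_{\mathcal G}\mid\X]$. This is the density of $\Pp(\,\cdot\,\cap\mathcal G)$ on the data. By Jensen's inequality,
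\begin{equation}\label{eq:tL}
\E_\Qq\Big|\frac{d\Pp}{d\Qq}-\tilde L\Big|\le\xi+o(1),\qquad \E_\Qq\tilde L^2\le Z(\lambda)+\xi+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\varphi$ be a test with $\E_\Qq\varphi\le\alpha$. By \eqref{eq:tL} and the Cauchy--Schwarz inequality,
\[
\E_\Pp\varphi\le\xi+\alpha+\sqrt{\alpha\Var_\Qq\tilde L}+o(1),\qquad
\Var_\Qq\tilde L\le Z(\lambda)+\xi-(1-\xi)^2+o(1).
\]
Letting $\xi\to0$ gives the power bound. Letting $\alpha\to0$ gives contiguity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality,
\[
\E_\Qq[\tilde LW_K]=\E_\Pp[W_K\mathbf 1_{\mathcal G}]\ge Z_K(\lambda_n)-C\sqrt\xi-o(1),
\]
where $C$ does not depend on $\xi$ or $T$. Therefore
\[
\E_\Qq(\tilde L-W_K)^2\le Z(\lambda)-Z_K(\lambda_n)+\xi+2C\sqrt\xi+o(1).
\]
Combine this with \eqref{eq:tL} and let $\xi\to0$. This proves the first claim.

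Now let $\varphi$ have level $\alpha$ under ES\&IGF. That null contains the law of $\X^*$ for every fixed $\X$. So $\varphi$ has average at most $\alpha$ on every permutation orbit. After increasing $\varphi$, we may assume that the average is exactly $\alpha$. Among such tests, the test $\varphi_W$ of Algorithm~\ref{alg} maximizes the orbit average of $W_K\varphi$. Since $\Qq$ is invariant under the permutations, $\E_\Qq[W_K(\varphi-\varphi_W)]\le0$. It follows that
\[
\E_\Pp\varphi-\E_\Pp\varphi_W\le\E_\Qq\Big|\frac{d\Pp}{d\Qq}-W_K\Big| .
\]
The last claim follows from Lemma~\ref{lem:Jn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assign} for $\lambda<1$]
Let $\langle\sigma_i\sigma_j\rangle$ be the posterior mean given the oracle. As in \eqref{eq:LR}, $L\langle\sigma_i\sigma_j\rangle=\sum_Hg_H$, where $H$ ranges over the sets of links whose vertices of odd degree are exactly $i$ and $j$. Each such set is the link-disjoint union of a path from $i$ to $j$ and an even set. Let $\Pi_{ij}$ be the total weight of these paths. Then
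\[
\E_\Pp\big[|\langle\sigma_i\sigma_j\rangle|\mid\Gamma\big]=\E_\Qq\Big[\Big|\sum_Hg_H\Big|\;\Big|\;\Gamma\Big]\le\Big(\sum_H\vartheta_H\Big)^{1/2}\le(\mathcal Z\,\Pi_{ij})^{1/2}.
\]
The average over pairs is $O((\mathcal Z\Pi/N^2)^{1/2})=o_P(1)$ by Lemma~\ref{lem:frame}. It is bounded by $1$, so it tends to zero in mean. Hence
\[
\E_\Pp(\hat\sigma\cdot\sigma)^2\le N+\sum_{i\ne j}\E_\Pp|\langle\sigma_i\sigma_j\rangle|=o(N^2).\qedhere
\]
\end{proof}

\section{Assignment Above the Threshold}

We use the following result of Stephan and Massouli\'e \cite[section on labeled block models]{SM}.
\begin{quote}
Let $\sigma$ be a uniformly random balanced labelling. Join each pair independently by an edge of type $y$, from a finite set of types, with probability $(A_y+\sigma_i\sigma_jD_y)/N$. If $\sum_yD_y^2/A_y>1$, then for some $\gamma>0$ and all large $N$, an estimator achieves $|\hat\sigma\cdot\sigma|\ge\gamma N$ with probability at least $\gamma$.
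\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:assign} for $\lambda>1$]
Choose $n$ with $\lambda_n>1$. Put $A_y=\lambda a_y/J$ and $D_y=\lambda d_y/J$, so that $\sum_yD_y^2/A_y=\lambda_n$. We may assume that $N$ is even. Let the multigraph $G$ have an edge of type $y$ between $i$ and $j$ for each $b$ with $Y_b(i,j)=y\ne\sat$. For balanced $\tau\in\{\pm1\}^N$, define
\[
\Phi_G(\tau)=\sum_{e\in G}\log\big(1+\tau_ef(y_e)\big).
\]
Our estimator is a balanced $\tau$ drawn with probability proportional to $e^{\Phi_G(\tau)}$.

\emph{Step 1: Coupling with a block model.} Condition on $\sigma$, and assume that each label occurs at least $N/3$ times. Let $E_b$ be the number of edges on chromosome $b$. Lemma~\ref{lem:pair} gives $\E E_b^2=O(N^2\eps+N^4\eps^2)$. It also shows that the expected number of pairs of adjacent edges on that chromosome is $O(N^3\eps^2)$. Delete all edges in such pairs. Over all chromosomes, this removes $O(N/B)=o(N)$ edges on average.

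What remains on each chromosome is a matching, whose law is invariant under permutations that preserve the labels. Classify edges by their type and the labels of their endpoints. Given the class counts, the matching is uniform. It can be generated by drawing independent uniform pairs in the required classes, and redrawing after each collision. On average $O(\E E_b^2/N)$ edges are redrawn, which sums over $b$ to $o(N)$.

The total class counts have variance $O(B\,\E E_b^2)=o(N^2)$, and their means are given by Lemma~\ref{lem:pair}. So $o_P(N)$ further changes turn the graph into one with independent Poisson edge counts of means $(A_y+\sigma_i\sigma_jD_y)/N$. Finally, change $o_P(N)$ labels to obtain a uniform balanced labelling $\sigma^\circ$, and resample the edges at those genomes. Call the resulting Poisson graph $G^\circ$. Since $f<1$ on a finite set,
\begin{equation}\label{eq:edit}
\max_\tau|\Phi_G(\tau)-\Phi_{G^\circ}(\tau)|=o_P(N).
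\end{equation}

\emph{Step 2: The likelihood ratio of $G^\circ$ is exponentially large.} Let $L^\circ$ be its likelihood ratio against the null model with all $D_y=0$. Then $L^\circ$ is a constant times the average of $e^{\Phi_{G^\circ}(\tau)}$ over balanced $\tau$.

Hold out each edge independently, with a probability $\theta>0$ such that $(1-\theta)\lambda_n>1$. In the remaining graph, keep one random edge from each multiple edge. The result is within $o(1)$ in total variation of the model quoted above, since the squared Hellinger distance per pair is $O(N^{-3})$. The quoted estimator gives a labelling $\hat\tau$, which is conditionally independent of the held-out edges given $\sigma^\circ$.

Sum $\hat\tau_e$ over the held-out edges, and subtract the conditional null mean. Under the null, this is a centred difference of Poisson variables with means $O(N)$. It exceeds any fixed positive multiple of $N$ with exponentially small probability. Under the block model, its conditional variance is $O(N)$ and its conditional mean is
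\[
\frac{\theta\sum_yD_y}{2N}\big((\hat\tau\cdot\sigma^\circ)^2-N\big).
\]
So for some $\beta>0$, there is an event with null probability at most $e^{-2\beta N}$ and block model probability at least $2\beta$. The part of this event on which $L^\circ<e^{\beta N}$ has block model probability at most $e^{-\beta N}$. Hence $L^\circ\ge e^{\beta N}$ with probability at least $\beta$, for large $N$.

\emph{Step 3: Labellings with small overlap have little weight.} The Poisson generating function gives
\[
\E\big[e^{\Phi_{G^\circ}(\tau)}\mid\sigma^\circ\big]\le C\exp\big(\lambda_n(\tau\cdot\sigma^\circ)^2/(2N)\big).
\]
Take $\beta'>0$ with $\lambda_n\beta'^2<\beta$. By Markov's inequality, with probability tending to one, the $\tau$ with $|\tau\cdot\sigma^\circ|\le\beta'N$ contribute at most $e^{\beta N/2}$ to $L^\circ$. By Step 2 and \eqref{eq:edit}, our estimator has $|\tau\cdot\sigma^\circ|>\beta'N$ with probability at least $\beta-o(1)$. Since $\sigma$ and $\sigma^\circ$ differ in $o_P(N)$ places, the claim follows.
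\end{proof}

\section{Evaluation of $J$}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We have $d^2/a\le d$, and at each time $s$ at most two pieces touch an end of the chromosome. So the intervals with $e(I)\le1$ contribute between $0$ and $2$ to \eqref{eq:J}.

The intervals with $e(I)=2$ contribute $\int_0^1(1-\ell)j(\ell)\,d\ell$. Here $j(\ell)=\sum_md^2/a$ at length $\ell$, which is defined by the same formulas for all $\ell>0$. This contribution is less than $\int_0^\infty j$ by at most
\[
\int_0^\infty\ell j(\ell)\,d\ell\le\int_0^1\!\int_0^\infty\ell(2rs)^2e^{-2rs\ell}\,d\ell\,ds=1 .
\]
It remains to evaluate $\int_0^\infty j$. Put $v=r+u$ and $q=u/v$, and let $G_k$ be the distribution function of the Gamma law with shape $k$. Then
\[
a=\frac{(2r)^2q^m(m+1)(m+2)}{(2v\ell)^3},\qquad \frac da=G_{m+3}(2v\ell).
\]
Integration by parts gives
\[
(m+1)(m+2)\int_0^\infty z^{-3}G_{m+3}(z)^2\,dz=\int_0^\infty G_{m+3}(z)\frac{z^me^{-z}}{m!}\,dz=:P_m .
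\]
This is the probability that one Poisson process has $m+3$ arrivals before an independent copy has $m+1$. Therefore
\[
P_m=\Pr\{\mathrm{Bin}(2m+3,\tfrac12)\ge m+3\}=\frac12-\binom{2m+4}{m+2}4^{-(m+2)} .
\]
Put $x=\sqrt{1-q}=\sqrt{r/(r+u)}$, and use $\sum_k\binom{2k}{k}(q/4)^k=1/x$. We obtain
\[
\frac1r\int_0^\infty j=2(1-q)\sum_{m\ge0}q^mP_m=1-\frac{2x^2}{q^2}\Big(\frac1x-1-\frac q2\Big)=1-\frac{x(2+x)}{(1+x)^2}=\frac1{(1+x)^2}.\qedhere
\]
\end{proof}

\end{document}
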